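\documentclass[reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{chngcntr}
\counterwithin{section}{part}

\theoremstyle{definition}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{notation}[theorem]{Notation}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{maintheorem}{Theorem}

\newcommand{\N}{\mathbb{N}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\e}{\varepsilon}
\newcommand{\jtp}{JT_{2,p}}
\newcommand{\jtg}{JT_{G}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\ran}{ran}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[Subspaces of two variants of the James tree space]{A short proof of the subspace dichotomy for two variants of the James tree space}
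\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
S. A. Argyros, A. Manoussakis and P. Motakis introduced the tree spaces $\jtp$ and $\jtg$ and proved that a subspace of either one is Hilbertian and complemented unless it contains $\ell_p$, respectively $c_0$. We give a single short proof for both spaces. It compares the norm with a supremum over the initial segments of the tree, and it finds the finitely many branches that control a Hilbertian subspace by one application of compactness.
\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section*{Introduction}

The goal of this note is a short proof of the main theorem of S. A. Argyros, A. Manoussakis and P. Motakis in \cite{AMM}. They defined two Banach spaces, $\jtp$ $(2<p<\infty)$ and $\jtg$, as a step towards an $\ell_2$-saturated $d_2$-hereditarily indecomposable space, an object asked for by W. Cuellar Carrera, N. de Rancourt and V. Ferenczi \cite{CRF}. Both spaces contain $\ell_2$, and they have the following properties.
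\begin{enumerate}
\item $\jtp$ is reflexive and non-Hilbertian and its basis is unconditional, whereas $\jtg$ is not reflexive.
\item The non-Hilbertian subspaces of $\jtp$ contain $\ell_p$, and those of $\jtg$ contain $c_0$.
\item In both spaces, all Hilbertian subspaces are complemented.
\end{enumerate}
Subspaces are always closed, and Hilbertian means isomorphic to a Hilbert space.

As in the James tree space $JT$ \cite{J}, the norms are computed on disjoint segments of a tree with nodes in $\N$. Each branch $\sigma$ carries a natural contraction $R_\sigma$ from the space into $\ell_2$; in $\jtp$ it lists the coordinates lying on $\sigma$. A finite set $T$ of branches thus gives an operator $R_Tx=(R_\sigma x)_{\sigma\in T}$ with values in a Hilbert space. For a subspace $Y$ we write
\[
Y_n=\{y\in Y: y(1)=\dots=y(n)=0\}.
\]
Properties (1)--(3) are consequences of the next statement.

\begin{maintheorem}[\cite{AMM}]\label{main}
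Let $(X,Z)$ be $(\jtp,\ell_p)$ or $(\jtg,c_0)$. Every subspace $Y$ of $X$ satisfies exactly one of the following.
\begin{enumerate}[label=(\alph*)]
\item $Y$ contains a $(1+\eta)$-isomorphic copy of $Z$ for every $\eta>0$.
\item $Y$ is Hilbertian and complemented in $X$, and there are a finite set $T$ of branches and $n\in\N$ such that $R_T$ is bounded below on $Y_n$.
\end{enumerate}
\end{maintheorem}

In \cite{AMM} alternative (a) is stated isomorphically. The constant $1+\eta$ is a by-product of the argument below.

The original proof belongs to a line of work on sequences in $JT$. In 1975 J. Lindenstrauss and C. Stegall \cite{LS} used the fact that a bounded block sequence has a subsequence which is null on all but countably many branches. In 1981 I. Amemiya and T. Ito \cite{AI} extracted $\ell_2$-subsequences from normalized weakly null sequences. These remain the basic tools in the recent study of $JT$ by Argyros, M. Gonz\'alez and Motakis \cite{AGM}, who show among other things that $JT$ fails (3). In \cite{AMM} they are developed for each of the two spaces in turn. A Ramsey argument treats the block sequences that are null on every branch. The other block sequences are described by their $\ell_p$- or $\ell_2$-vectors of limits along branches, and averaging concentrates their norm on finitely many branches. Finally, a diagonalization over an array of such sequences, with a selection of incomparable final segments, leads back to the first case.

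Our proof needs no classification of subsequences, no vectors of limits and no arrays. We follow the plan by which M. I. Kadec and A. Pe\l czy\'nski \cite{KP} treated $L_p$, which is to ask whether a weaker norm is equivalent to the given one on $Y$. Here the weaker norm is a supremum over the compact space $K$ of initial segments. If the two norms are not equivalent, a standard gliding hump gives (a). If they are equivalent and no finite set of branches works, we find arbitrarily many successive unit vectors near $Y$ which are large on pairwise disjoint subsets of $K$. Their sums are bounded in the weaker norm and unbounded in the given one, which is absurd.

The new step is Lemma~\ref{disjoint}, which produces these vectors. It is a form of the Amemiya--Ito lemma whose hypothesis involves only finitely many branches at a time. One therefore never has to construct a sequence that is null on all branches simultaneously, and this is what removes most of the work. The idea that finitely many branches should account for complementation is that of \cite{AMM}.

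There are two parts. The first contains the whole proof of Theorem~\ref{main} and of (1)--(3). The second, on which the first does not depend, recalls the copies of $\ell_2$ along the branches and shows that Lemma~\ref{disjoint} also gives the two theorems of \cite{AMM} on sequences that are null on every branch.

\part{The subspaces of $\jtp$ and $\jtg$}

This part has four sections. The first puts the two norms in a common form, and the second deals with alternative (a). The third is devoted to the compactness lemma, from which alternative (b) is derived in the fourth.

\section{The definition of the two norms}

Here we recall the spaces and collect the elementary inequalities that will be used.

\begin{notation}
The tree is $\N$ with a partial order $\preceq$ such that $k\preceq l$ implies $k\le l$, the predecessors of each node form a chain, and each node has infinitely many immediate successors. We leave out the formal root of \cite{AMM}. (For $\jtg$ the nodes may be thinned out to an infinite subset of $\N$; this affects nothing below.)

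A \emph{segment} is a chain, finite or infinite, containing every node that lies between two of its members. It is \emph{initial} if it contains all predecessors of its members. The infinite initial segments are the \emph{branches}. The intersection of a segment with an interval of $\N$ is a segment; we write $\sigma_{>n}=\sigma\cap(n,\infty)$.

Let $K$ be the set of all initial segments, including the empty one. It is closed in $\{0,1\}^{\N}$, hence compact for the metric $d(\sigma,\tau)=2^{-\min(\sigma\triangle\tau)}$. If $k\in\sigma\in K$, then $\sigma\cap[1,k]=\{j:j\preceq k\}$. Therefore, for $\sigma,\tau\in K$,
\begin{equation}\label{tails}
\sigma\cap[1,n]\ne\tau\cap[1,n]\quad\Longrightarrow\quad\sigma_{>n}\cap\tau_{>n}=\emptyset .
\end{equation}
Scalars are real. We denote by $x_{|E}$ the restriction of $x$ to $E$, and by $\ran x$ the smallest interval containing $\supp x$.
\end{notation}

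\subsection{The norms}
In both spaces each branch $\sigma$ comes with a block sequence $(\phi_n^\sigma)_n$ of functionals in $c_{00}$ whose supports partition $\sigma$. These sequences are \emph{compatible}: the vector $h_k=(\phi^\sigma_n(e_k))_n\in\ell_2$ is the same for all branches $\sigma$ through the node $k$. For a segment $s$ and $x\in c_{00}$ put
\[
R_sx=\sum_{k\in s}x(k)h_k,\qquad \norm{x}_s=\norm{R_sx}_{\ell_2}.
\]
Thus $R_sx=(\phi_n^\sigma(x_{|s}))_n$ for any branch $\sigma\supset s$.

\begin{definition}\label{defn}
The space $X$ is the completion of $c_{00}$ under
\[
\norm{x}=\max\Big\{\norm{x}_\infty,\ \sup_{\F}\Big(\sum_{s\in\F}\norm{x}_s^r\Big)^{1/r}\Big\},
\]
where $\F$ runs over the \emph{admissible} finite families of pairwise disjoint non-empty segments. The data are as follows.
\begin{enumerate}[label=\textbullet]
\item For $X=\jtp$, we have $r=p$, all such families are admissible, and $\phi_n^\sigma$ is the coordinate functional of the $n$-th node of $\sigma$. So $\norm{x}_s=\norm{x_{|s}}_{\ell_2}$ and the term $\norm{x}_\infty$ is redundant.
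\item For $X=\jtg$, we have $r=2$, a family $\F$ is admissible when $\#\F\le\min s$ for all $s\in\F$, and the $\phi_n^\sigma$ are certain weighted repeated averages, described in Section~\ref{branches}. In this part they may be any compatible system.
\end{enumerate}
\end{definition}

Shrinking or discarding members of an admissible family preserves admissibility. Hence the norm does not change if $\norm{x}_s$ is replaced by $\sup_t\norm{x}_t$, taken over the subsegments $t$ of $s$, which is how $\jtg$ is presented in \cite{AMM}. For the same reason $\norm{x_{|E}}\le\norm{x}$ for every interval $E$, so $(e_k)_k$ is a bimonotone basis of $X$. In particular, each unit vector $y$ is the limit of its \emph{normalized truncations} $y_{|[1,N]}/\norm{y_{|[1,N]}}$.

\subsection{A weaker norm}
A single segment forms an admissible family, so each $R_s$ extends to a contraction from $X$ to $\ell_2$. For $x\in X$ we set
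\[
\norm{x}_K=\sup_{\sigma\in K}\norm{x}_\sigma\le\norm{x}.
\]

\begin{remark}\label{basic}
i) For every segment $s$ we have $\norm{x}_s\le2\norm{x}_K$. Indeed, $s=\sigma\setminus\tau$ for some $\tau\subset\sigma$ in $K$, and then $R_s=R_\sigma-R_\tau$.

ii) If $\norm{x}_s\ge\e>0$ for $2m$ pairwise disjoint segments $s$, then $\norm{x}\ge\e m^{1/r}$. Indeed, the $m$ segments with the largest minima form an admissible family.

iii) With $Z$ as in Theorem~\ref{main}, every normalized block sequence $(x_k)_k$ satisfies $\norm{\sum_ka_kx_k}\ge\norm{a}_Z$ for $a\in c_{00}$. In $\jtg$ this is bimonotonicity. In $\jtp$, norm each $x_k$ by a family of segments contained in $\ran x_k$ and take the union of these families.
\end{remark}

\section{$\ell_p$-sequences and $c_0$-sequences}

This section treats the subspaces on which the two norms are not equivalent. The argument is the usual gliding hump for James-type norms; for $\jtg$ the estimate also appears in \cite[Part 2, Section 4]{AMM}.

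\begin{proposition}\label{hump}
Let $Y$ be a subspace of $X$. Suppose that for all $n\in\N$ and $\e>0$ there is a unit vector $y\in Y_n$ with $\norm{y}_K<\e$. Then $Y$ satisfies (a).
\end{proposition}

\begin{proof}
Fix $0<\delta<1$ and let $q_0=1$. Given $q_{k-1}$, put $\e_k=\delta2^{-k}/q_{k-1}$. Choose a unit vector $y_k\in Y_{q_{k-1}}$ and a normalized truncation $x_k$ of it with
\[
\norm{x_k}_K<\e_k/2,\qquad\norm{x_k-y_k}<\e_k,
\]
and let $q_k=\max\supp x_k$. Then $(x_k)_k$ is a normalized block sequence, and $\norm{x_k}_s\le\e_k$ for all segments $s$ by Remark~\ref{basic}\,i).

Let $x=\sum_ka_kx_k$, where $a\in c_{00}$ and $\max_k|a_k|=1$, and let $\F$ be admissible. For $s\in\F$ let $k(s)$ be the least $k\ge1$ with $\min s\le q_k$. The vectors $x_j$ with $j<k(s)$ vanish on $s$. Since the members of $\F$ have distinct minima, at most $q_{j-1}$ of them satisfy $k(s)<j$, and so
\begin{equation}\label{errors}
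\sum_{s\in\F}\ \sum_{j>k(s)}\e_j\le\sum_jq_{j-1}\e_j=\delta .
\end{equation}

If $X=\jtp$, we use $\norm{x}_s\le|a_{k(s)}|\norm{x_{k(s)}}_s+\sum_{j>k(s)}\e_j$ and \eqref{errors} to get
\[
\Big(\sum_{s\in\F}\norm{x}_s^p\Big)^{1/p}\le\Big(\sum_k|a_k|^p\sum_{s\in\F}\norm{x_k}_s^p\Big)^{1/p}+\delta\le\norm{a}_{\ell_p}+\delta .
\]
If $X=\jtg$, let $k=\min_{s\in\F}k(s)$. Then $\#\F\le q_k$ and $\norm{x}_s\le\norm{x_k}_s+\sum_{j>k}\e_j$ for $s\in\F$, whence
\[
\Big(\sum_{s\in\F}\norm{x}_s^2\Big)^{1/2}\le1+q_k\sum_{j>k}\e_j\le1+\delta .
\]
As $\norm{x}_\infty\le1\le\norm{a}_Z$, in both cases $\norm{x}\le(1+\delta)\norm{a}_Z$. Remark~\ref{basic}\,iii) and $\sum_k\norm{x_k-y_k}\le\delta$ now give
\[
(1-\delta)\norm{a}_Z\le\Big\|\sum_ka_ky_k\Big\|\le(1+2\delta)\norm{a}_Z .\qedhere
\]
\end{proof}

\section{The level sets of a block sequence}

We come to the main step. For $x\in c_{00}$ and $\e>0$ consider the level set
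\[
H_\e(x)=\{\sigma\in K:\norm{x}_\sigma\ge\e\}.
\]
It is closed, because $\norm{x}_\sigma$ depends only on $\sigma\cap\supp x$. Roughly speaking, the lemma says that a family of level sets which no finite set pierces has infinitely many disjoint members. In this respect it resembles the theorem of A. Gy\'arf\'as and J. Lehel on unions of boundedly many intervals (\cite{GL}, see also \cite{Al}), which we do not use. The counting of disjoint tails in the Claim is familiar from \cite{LS}, \cite{AI} and \cite{AMM}.

\begin{lemma}\label{disjoint}
Let $\e>0$ and let $A$ be a set of finitely supported unit vectors of $X$. Suppose that for every finite $T\subset K$ and every $n\in\N$ the set
\[
A(T,n)=\{x\in A:\ \min\supp x>n,\ \ H_\e(x)\cap T=\emptyset\}
\]
is non-empty. Then $A$ contains a block sequence $(x_k)_k$ for which the sets $H_\e(x_k)$ are pairwise disjoint.
\end{lemma}

\begin{proof}
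The closed subsets of a compact metric space form a compact space under the Hausdorff metric, the empty set being an isolated point \cite[Theorem 4.26]{Ke}. The families $\{H_\e(x):x\in A(T,n)\}$ are non-empty and decrease as $T$ and $n$ increase, so they have the finite intersection property. Hence some closed set $L\subset K$ lies in the closure of every one of them.

\smallskip
\noindent\textit{Claim.} $L$ is finite.

Let $\tau_1,\dots,\tau_{2m}$ be distinct points of $L$, and take $n$ such that their intersections with $[1,n]$ are distinct. Choose $x\in A(\emptyset,n)$ with $H_\e(x)$ at distance less than $2^{-n}$ from $L$. For each $i$ some $\sigma_i\in H_\e(x)$ agrees with $\tau_i$ on $[1,n]$. By \eqref{tails} the segments $s_i=(\sigma_i)_{>n}$ are pairwise disjoint, and $\norm{x}_{s_i}=\norm{x}_{\sigma_i}\ge\e$. Remark~\ref{basic}\,ii) gives $m\le\e^{-r}$, which proves the Claim.

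\smallskip
We may therefore take $T=L$. Pick $x_1\in A(L,1)$, and suppose that $x_1,\dots,x_k\in A(L,1)$ have been chosen. The compact set $F=H_\e(x_1)\cup\dots\cup H_\e(x_k)$ is disjoint from $L$, hence from every closed set near enough to $L$. By the choice of $L$ there is $x_{k+1}\in A(L,\max\supp x_k)$ with $H_\e(x_{k+1})\cap F=\emptyset$. This continues the induction.
\end{proof}

\section{Hilbertian subspaces of $\jtp$ and $\jtg$}

It remains to consider the subspaces on which the two norms are equivalent. Theorem~\ref{main} will follow from the next proposition.

\begin{proposition}\label{finite}
Let $Y$ be a subspace of $X$ and let $C\ge1$ satisfy $\norm{y}\le C\norm{y}_K$ for all $y\in Y$. Then $R_T$ is bounded below on $Y_n$ for some finite set $T$ of branches and some $n\in\N$.
\end{proposition}

\begin{proof}
By the triangle inequality and the hypothesis,
\begin{equation}\label{near}
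\norm{z}\le C\norm{z}_K+2C\dist(z,Y)\qquad\text{for all }z\in X.
\end{equation}
Suppose that the conclusion fails. Fix an integer $m>(8C^2)^r$, put $\e=1/(2m)$, and let $A$ be the set of finitely supported unit vectors $x$ with $\dist(x,Y)<\e$.

We check that Lemma~\ref{disjoint} applies. Given a finite $T\subset K$ and $n$, we may increase $n$ so that $[1,n]$ contains the finite members of $T$. By our assumption there is a unit vector $y\in Y_n$ with $\norm{y}_\sigma<\e$ for all branches $\sigma\in T$, and $\norm{y}_\sigma=0$ for the other members of $T$. Any sufficiently long normalized truncation of $y$ belongs to $A(T,n)$.

So there are successive vectors $x_1,\dots,x_{2m}\in A$ whose sets $H_\e(x_k)$ are pairwise disjoint. Let $x$ be their sum. For each $\sigma\in K$, all but at most one of the numbers $\norm{x_k}_\sigma$ are less than $\e$, and thus $\norm{x}_K\le1+2m\e=2$. Also $\dist(x,Y)\le1$. By \eqref{near},
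\[
\norm{x}\le4C .
\]
On the other hand $2C\e\le1/2$, so \eqref{near} gives $\norm{x_k}_K\ge1/(2C)$ for each $k$. As $x_k$ is finitely supported, this supremum is attained at some $\sigma_k\in K$. The segments $s_k=\sigma_k\cap\ran x_k$ are pairwise disjoint and $\norm{x}_{s_k}=\norm{x_k}_{\sigma_k}\ge1/(2C)$. Remark~\ref{basic}\,ii) yields $\norm{x}\ge m^{1/r}/(2C)>4C$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
The alternatives exclude each other, since $Z$ is not Hilbertian. Suppose that (a) fails. By Proposition~\ref{hump}, the two norms are equivalent on some $Y_{n_0}$. Proposition~\ref{finite}, applied to $Y_{n_0}$, gives a finite set $T$ of branches and $n\ge n_0$ such that $R_T$ is bounded below on $Y_n$.

Consider the bounded operator $Ux=(x(1),\dots,x(n),R_Tx)$ from $X$ to a Hilbert space. It is injective on $Y$. Moreover $U(Y)$ is closed, being the sum of the closed subspace $U(Y_n)$ and a finite dimensional one. Hence $U_{|Y}$ is an isomorphism onto $U(Y)$, and $Y$ is Hilbertian. If $Q$ is the orthogonal projection onto $U(Y)$, then $(U_{|Y})^{-1}QU$ is a bounded projection of $X$ onto $Y$.
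\end{proof}

\begin{corollary}
Properties (1)--(3) of the introduction hold. Moreover, a subspace of $\jtg$ is Hilbertian and complemented if it is reflexive, or if each of its normalized weakly null sequences has a subsequence equivalent to the basis of $\ell_2$.
\end{corollary}

\begin{proof}
Properties (2) and (3) are immediate. So is the last assertion, as either hypothesis rules out a copy of $c_0$. For every finite set $T$ of branches, $R_Te_k=0$ for infinitely many $k$. Thus (b) fails for $Y=X$, and $X$ contains $Z$. It follows that $\jtp$ is not Hilbertian and $\jtg$ is not reflexive.

The basis of $\jtp$ is $1$-unconditional by the form of the norm. The spaces $c_0$ and $\ell_1$ are not Hilbertian and do not contain $\ell_p$ \cite[Section 2.a]{LT}, so by (2) they do not embed in $\jtp$. By James's theorem, a space with an unconditional basis that contains neither of them is reflexive \cite[Theorem 1.c.12]{LT}.
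\end{proof}

\part{Sequences in $\jtp$ and $\jtg$}

The proof of Theorem~\ref{main} is complete. The two sections of this part relate it to other statements in \cite{AMM}. The first concerns the projections associated with the branches, and the second the block sequences that these projections send to null sequences.

\section{The $\ell_2$-sequence of a branch}\label{branches}

This is the only place where the particular functionals of $\jtg$ matter. In \cite{AMM} each branch $\sigma$ is cut into consecutive maximal Schreier sets $F_1<F_2<\cdots$ of increasing orders, and $\phi_n^\sigma=\beta_n/w_n$. Here $(\beta_n(k)^2)_k$ is the repeated average on $F_n$ in the sense of \cite{AMT}, which by its definition is a probability vector with entries at most $1/\min F_n$. The weight $w_n>0$ and the order of $F_n$ are determined by the node preceding $F_n$, and the tree is chosen so that $\min F_n>9w_n^2$. Hence $x_n^\sigma=w_n\beta_n$ satisfies $\norm{x_n^\sigma}_\infty\le1$. For $\jtp$ we use the same notation with $w_n=1$ and $\beta_n=e_k$, where $k$ is the $n$-th node of $\sigma$. The following computation is taken from \cite{AMM}.

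\begin{proposition}
For every branch $\sigma$, the sequence $(x_n^\sigma)_n$ is isometrically equivalent to the basis of $\ell_2$.
\end{proposition}

\begin{proof}
Let $x=\sum_na_nx_n^\sigma$ with $a\in c_{00}$. For a segment $s$ we have $R_sx=(a_n\mu_n(s))_n$, where $\mu_n(s)=\sum_{k\in s}\beta_n(k)^2\le1$. Thus, for admissible $\F$,
\[
\sum_{s\in\F}\norm{x}_s^2\le\sum_na_n^2\sum_{s\in\F}\mu_n(s)\le\sum_na_n^2 .
\]
Since $r\ge2$ and $\norm{x}_\infty\le\max_n|a_n|$, we obtain $\norm{x}\le\norm{a}_{\ell_2}=\norm{x}_\sigma\le\norm{x}$.
\end{proof}

\begin{remark}\label{projections}
It follows that the projection $P_\sigma x=\sum_n\phi_n^\sigma(x)x_n^\sigma$ satisfies $\norm{P_\sigma x}=\norm{x}_\sigma$ and $R_\sigma P_\sigma=R_\sigma$. In \cite{AMM} alternative (b) is phrased with a projection $P_T$ that equals $\sum_{\sigma\in T}P_\sigma$ on vectors supported far enough out. Two distinct branches have finite intersection, so for such vectors $x$ we have $R_\sigma P_\tau x=0$ when $\sigma\ne\tau$ are in $T$. Therefore $R_TP_Tx=R_Tx$, and (b) implies that $P_T$ too is bounded below on $Y_n$ for large $n$.
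\end{remark}

\section{Upper $\ell_p$- and $S^{(2)}$-estimates}

We close by deducing from Lemma~\ref{disjoint} the theorems of \cite[Part 1, Section 2]{AMM} and \cite[Part 2, Section 4]{AMM}. By Remark~\ref{projections} our hypothesis is the same as theirs. As there, and in \cite{AI}, the point is that a segment acts significantly on at most two terms of the subsequence. The norm of the $2$-convexified Schreier space is $\norm{b}_{S^{(2)}}=\sup\{\norm{b_{|F}}_{\ell_2}:\#F\le\min F\}$.

\begin{theorem}
Let $\delta>0$, and let $(x_k)_k$ be a normalized block sequence in $X$ with $\lim_k\norm{x_k}_\sigma=0$ for each branch $\sigma$. After passing to a subsequence and writing $q_k=\max\supp x_k$, we have for all $a\in c_{00}$
\begin{align*}
\norm{a}_{\ell_p}\le\Big\|\sum_ka_kx_k\Big\|&\le(2^{1-1/p}+\delta)\norm{a}_{\ell_p}&&\text{if }X=\jtp,\\
\Big\|\sum_ka_kx_k\Big\|&\le(2+\delta)\Big\|\sum_ka_ke_{q_k}\Big\|_{S^{(2)}}&&\text{if }X=\jtg .
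\end{align*}
\end{theorem}

\begin{proof}
The lower estimate is Remark~\ref{basic}\,iii). Lemma~\ref{disjoint} applies, for every $\e$, to the set of terms of any subsequence. Let $q_0=1$. At step $k$ apply the lemma with $\e_k=\delta2^{-k}/q_{k-1}$ to the terms still available, call $x_k$ the first term obtained, and keep the others for the next step. Then, for each $k$, the sets $H_{\e_k}(x_j)$, $j\ge k$, are pairwise disjoint.

Let $a$, $x$, $\F$ and $k(s)$ be as in the proof of Proposition~\ref{hump}, so that \eqref{errors} holds. Fix $s\in\F$, write $k=k(s)$, and let $\sigma$ be the smallest initial segment containing $s$. For $j>k$ we have $\norm{x_j}_s=\norm{x_j}_\sigma$, and these numbers tend to zero. For $i\ge1$ at most $i$ of them reach $\e_{k+i}$, namely at most $i-1$ with $j<k+i$ and at most one with $j\ge k+i$. So the $(i+1)$-th largest is less than $\e_{k+i}$. If $l(s)>k(s)$ is the index of a largest one, then
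\[
\norm{x}_s\le|a_{k(s)}|\norm{x_{k(s)}}_s+|a_{l(s)}|\norm{x_{l(s)}}_s+\sum_{j>k(s)}\e_j .
\]
Put $J=\{k(s),l(s):s\in\F\}$. From $(u+v)^r\le2^{r-1}(u^r+v^r)$, the bound $\sum_{s\in\F}\norm{x_j}_s^r\le1$ and \eqref{errors} we get
\[
\Big(\sum_{s\in\F}\norm{x}_s^r\Big)^{1/r}\le2^{1-1/r}\Big(\sum_{j\in J}|a_j|^r\Big)^{1/r}+\delta .
\]
Recalling that $\norm{x}_\infty\le\max_k|a_k|=1$, we have the assertion for $\jtp$. In $\jtg$ we also have $\#J\le2\#\F\le2q_{\min J}$, so $\{q_j:j\in J\}$ splits into two sets $F$ with $\#F\le\min F$. Hence $\sum_{j\in J}a_j^2\le2\norm{\sum_ka_ke_{q_k}}_{S^{(2)}}^2$, and the second assertion follows.
\end{proof}

\end{document}
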